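\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumitem}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainthm}{Main Theorem}
\newcommand{\g}{\operatorname{g}}
\newcommand{\m}{\operatorname{m}}
\newcommand{\hh}[3]{H(#1\,|\,#2\,|\,#3)}

\title[Rods and heaps in the Game of Cycles]{Rods and heaps in the Game of Cycles:\\ the failure of the parity conjecture, by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 91A46; Secondary 05C05, 05C57}

\begin{document}

\begin{abstract}
Xu recently disproved the parity conjecture for the Game of Cycles on trees, in an eight-part theorem whose proof relies heavily on computers. We give a shorter proof, without a computer, of seven of the eight parts. One parity invariant handles all the spider families, a single strategy handles trees with short threads, and the search through trees with at most $15$ vertices shrinks to about twenty cases. The remaining part says that every integer up to $63$ is the Grundy value of a tree. We prove this only up to $7$. We do prove that the Grundy values of trees are unbounded, as Xu conjectured.
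\end{abstract}

\maketitle

\section{Introduction}

In Su's \emph{Game of Cycles}~\cite{Su,Alv}, played on a tree $T$, two players alternately put an arrow on an unmarked edge. No vertex may become a sink or a source, and a player who cannot move loses. Edges at leaves can never be marked. Let $\m(T)$ be the number of other edges, and $\g(T)$ the Grundy value of the empty board.

\begin{conjecture}[Parity conjecture \cite{Lin,Zan,FZ}]\label{pc}
$\g(T)=0$ if and only if $\m(T)$ is even.
\end{conjecture}

The conjecture was proved for paths~\cite{Lin,Zan}, for branching trees~\cite{FZ}, and for three-legged spiders with even legs~\cite{Mat}. Xu~\cite{Xu} then showed that it is false.

\subsection*{A hidden parity}
A stretch of unmarked edges between two arrows, called a \emph{rod}, is a trivial game: all of its plays have the same length modulo $2$. Two blocked legs of a spider resemble a rod that passes through the centre. If we nim-add the parity of this rod to the Grundy value, the result is almost always constant (Lemma~\ref{one}). This observation replaces the $52$ machine-checked sequences, the certificate program and the five lemmas on $S(1,2j,z)$ in~\cite{Xu}.

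\subsection*{Main results}
Write $S(x,y,z)$ for the spider whose legs have $x,y,z$ markable edges, each followed by a pendant edge. Runs, pieces and threads are defined in Sections~\ref{sec:pre} and~\ref{sec:runs}.

\begin{mainthm}[Xu \cite{Xu}]\leavevmode
\begin{enumerate}[label=\textup{(\Alph*)},leftmargin=*]
\item A run of $k$ edges with one free and one blocked end has value $k$. All other runs have explicit values in $\{0,1\}$.
\item A tree is the sum of its pieces, and gluing trees at special vertices nim-adds their values. Conjecture~\ref{pc} is equivalent to the identity $\g(T)=\m(T)\bmod2$ for all $T$.
\item Replacing two isomorphic branches at a vertex by one pendant edge preserves $\g$ and the parity of $\m$.
\item Among trees with at most $15$ vertices, exactly $S(1,3,7)$ and $S(1,4,6)$ violate the conjecture. Both have $15$ vertices, $\m=11$ and $\g=0$. There are counterexamples on $17$ vertices with values $2$ and $4$.
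\item Every integer from $0$ to $63$ is the value of a tree; for example, $\g(S(17,90,95))=32$.
\item Zandee's conjecture \cite[Conjecture 4.3]{Zan}, that every first move leaves a value congruent to $\m(T)-1$ modulo $2$, fails on $12$ vertices.
\item $\g(S(2,3,z))=z\bmod 2$ for $z\ge14$. For $j\ge2$ and $z\ge2j+2$, the value of $S(1,2j,z)$ obeys a formula in binary carries, has least period $2^{\lceil\log_2j\rceil+2}$, and violates the conjecture for a positive proportion of $z$. For $99$ pairs $(x,y)$, including $(2,3)$, one has $\g(S(x,y,z))=z\bmod2$ beyond an explicit threshold.
\item If all threads have at most two edges, then $\g(T)=\m(T)\bmod2$. Some counterexample on $23$ vertices has no thread with more than three edges.
\end{enumerate}
\end{mainthm}

\subsection*{What is proved, and how}
We prove (A)--(D) and (F)--(H) from the Sprague--Grundy theorem alone. The finite checks are printed and were made by hand.

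\emph{We fall short on \textup{(E)}.} We obtain the values $0,\dots,7$. The values $8,\dots,63$, and the example, still depend on three spider values computed in~\cite{Xu}, which we have not verified. In a different direction, Theorem~\ref{unb} shows that tree values are unbounded, which is the first half of a conjecture in~\cite{Xu}.

For the last assertion of (G) we obtain infinitely many pairs with $x<y$, though not with optimal thresholds. They include $32$ of the pairs listed in~\cite{Xu}. For $61$ more, Theorem~\ref{ev} reduces the claim to a single value of $z$. We do not treat the six listed pairs with $x=1$.

The statements and examples of the Main Theorem are Xu's. So are the spider recursion, formula~\eqref{h1}, and the closing parity argument in Section~\ref{sec:ev}. Sections~\ref{sec:pre}--\ref{sec:glue} condense known arguments: the trimming of Mathews~\cite{Mat}, the copycat strategy of~\cite{Alv}, and their use in~\cite{Xu}. Runs are equivalent to the proper $2$-colouring game on a path, for which see~\cite{BBD}. Lemma~\ref{three} and the even case of Lemma~\ref{one} overlap with Mathews's analysis of marked spiders, and we claim no novelty for them. The strategy of Section~\ref{sec:thr} extends that of Fokkink and Zandee~\cite{FZ}.

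\subsection*{Organisation}
Sections~\ref{sec:pre}--\ref{sec:glue} give (A)--(C). Section~\ref{sec:sp} contains the main lemma, and Sections~\ref{sec:ev} and~\ref{sec:12j} deduce (F) and (G). Sections~\ref{sec:thr} and~\ref{sec:comp} give (D) and (H). Section~\ref{sec:large}, which nothing else uses, treats large values.

\section{Preliminaries}\label{sec:pre}

A position \emph{offers} $v$ if some move leads to a position of value $v$. Its value is the least number that it does not offer, and the value of a sum is the nim-sum $\oplus$ of the values~\cite{Sie}. A value is at most the number of markable edges left, and is unchanged when all arrows are reversed. We write $\pi(n)=n\bmod2$, and call $\{v,v\oplus1\}$ the \emph{level} of $v$.

A non-leaf adjacent to a leaf is \emph{special}. To \emph{free} a vertex is to waive the sink--source rule there. An unmarked edge is \emph{forced} by a non-free end $u$ if the other edges at $u$ are all marked inwards or all marked outwards. It then has at most one legal direction.

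\begin{lemma}[Splitting]\label{split}
Freeing $v$ does not change the game if $v$ is special, or if $v$ has an incoming and an outgoing edge, each either marked or forced by its other end. Deleting the pendant and marked edges and cutting at the free vertices splits a position into a sum of components.
\end{lemma}

\begin{proof}
In both cases $v$ can never become a sink or a source anyway. Two edges interact only through the rule at a common non-free vertex.
\end{proof}

We always free special vertices and vertices with arrows in both directions. The components of the empty board are its \emph{pieces}. A \emph{thread} is a maximal path in a piece whose interior vertices have degree $2$.

\section{Runs: rods and heaps}\label{sec:runs}

A \emph{run} is a component that is a path with interior vertices of degree $2$ in $T$. Each end is either free or \emph{blocked}, meaning that it forces its edge. A \emph{rod} is a run with two blocked ends. These \emph{agree} if they force the same direction along the path.

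\begin{theorem}[Part (A)]\label{runs}
A run of $k\ge1$ edges has value $\pi(k)$ if it is a rod with agreeing ends, $\pi(k+1)$ if it is any other rod, $k$ if exactly one end is free, and $\pi(k)$ if both are.
\end{theorem}

\begin{proof}
View a blocked end as an extra arrow continuing the path. The rule says that adjacent arrows agree. When play on a rod stops, the unmarked edges are isolated and sit exactly at the changes of direction. Their number is therefore even if and only if the ends agree. So all plays have the same parity of length, and this parity is the value.

Suppose one end is free. Marking an edge with $j$ edges between it and that end leaves, by induction, a heap $j$ and a rod. If $j\le k-2$, the two directions give the level of $j$. If $j=k-1$, we get only $k-1$. Together these are the numbers below $k$.

With two free ends the options $j\oplus(k-1-j)$ all have the parity of $k-1$, and they include $0$ when $k$ is odd.
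\end{proof}

\section{Gluing and twins}\label{sec:glue}

\begin{proof}[Proof of \textup{(B)}]
The first claim is Lemma~\ref{split}. Identifying special vertices of two trees gives a tree whose pieces are the pieces of both, so $\g$ is nim-added and $\m$ is added. Attaching a path of two edges at a special vertex adds a one-edge piece, which nim-adds $1$ to $\g$ and adds $1$ to $\m$. If $\g(T)\ne\pi(\m(T))$, then $T$ or this enlargement has even $\m$ and non-zero value, and so violates Conjecture~\ref{pc}. The converse is clear.
\end{proof}

\begin{lemma}[Twins]\label{twin}
Suppose two branches at $c$ are exchanged by an isomorphism that fixes $c$ and reverses all their arrows. Deleting both and freeing $c$ does not change the value.
\end{lemma}

\begin{proof}
In the sum of the two games, the second player answers a move in one twin by the reversed move in the other. She answers any other move by the same move in the other summand. After her answer, each vertex other than $c$ that she touched looks, up to reversal, like its counterpart after the opponent's legal move. The two twin edges at $c$ are both unmarked, or point one in and one out. So her answer is legal, and she wins.
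\end{proof}

This proves (C), since a pendant edge frees $c$ and twins have equally many markable edges. In particular $\g(S(x,x,z))=\pi(z)$.

\section{Spiders}\label{sec:sp}

\subsection{Legs}
A \emph{free leg} $x\ge1$ consists of $x$ unmarked edges and a free end. A \emph{blocked leg} $b^+$ or $b^-$ consists of $b\ge0$ unmarked edges followed by an arrow towards or away from the centre. It is \emph{short} if $b\le1$ and \emph{long} otherwise. We write $[A,B,C]$ for the position with these three legs, and also for its value. There are two kinds of move.
\begin{itemize}[leftmargin=*]
\item \emph{Cut} a free leg $x$ to $t^\pm$, where $0\le t<x$. This detaches a heap $x-1-t$.
\item Shorten $b^\beta$ to $t^\tau$, where $0\le t<b$ and $t^\tau\ne(b-1)^{-\beta}$. This detaches a rod of value $\pi(b-1-t)$ if $\tau=\beta$, and $\pi(b-t)$ otherwise.
\end{itemize}
Only the positions $[0^+,0^+,0^+]$ and $[0^-,0^-,0^-]$ are forbidden. For $B=b^\beta$ and $C=c^\gamma$ put
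\[
\rho(B,C)=\pi(b+c+1)\ \text{ if }\beta=\gamma,\qquad \rho(B,C)=\pi(b+c)\ \text{ otherwise}.
\]
The rod detached by shortening $B$ to $B'$ then has value
\begin{equation}\label{rod}
\rho(B,C)\oplus\rho(B',C)\oplus1.
\end{equation}

\begin{lemma}[Three blocked legs]\label{three}
Let $A,B,C$ be blocked legs of lengths $a,b,c$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If two of them are short with opposite signs, then $[A,B,C]=a\oplus b\oplus c$.
\item Otherwise, if $A$ is short, then $[A,B,C]=a\oplus\rho(B,C)$.
\item If all are long, then $[A,B,C]=2+\bigl((a-2)\oplus(b-2)\oplus(c-2)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The centre is free, so the legs are heaps.

(b) The claimed value $r$ does not depend on which short leg is called $A$. If two legs have length $0$, the position is a rod and Theorem~\ref{runs} applies. Otherwise use induction. By \eqref{rod}, a move that stays in case (b) offers $r\oplus1$. Such a move exists: shorten a leg to length $0$ with the sign of $A$. A move into case (a) offers at least $2$ if a long leg remains. If none remains, the formulas in (a) and (b) coincide, so it offers $r\oplus1$.

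(c) By (b), moves that create a short leg offer exactly $0$ and $1$. As in Theorem~\ref{runs}, the other moves act on the formula as the moves of Nim act on the heaps $a-2,b-2,c-2$.
\end{proof}

For one free leg and two short legs we have
\begin{equation}\label{short}
\begin{gathered}
{}[x,b^+,c^-]=\pi(x+b+c),\qquad [x,0^+,0^+]=x,\\
[x,0^+,1^+]=x+1,\qquad [x,1^+,1^+]=(x+1)\oplus1.
\end{gathered}
\end{equation}
The first position has a free centre, and the next two are runs. In the last, the cuts offer the levels of $0,\dots,x-1$, and the only other option is $x+1$. All four values have the parity of the number of unmarked edges.

\subsection{One free leg}
The \emph{type} of $[x,B,C]$ is its value nim-added to $\rho=\rho(B,C)$. Likewise an option of value $v$ has type $v\oplus\rho$. By \eqref{rod}:
\begin{quote}
\emph{Shortening a blocked leg to reach a position of type $\theta$ offers type $\theta\oplus1$.}
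\end{quote}
So if all positions in a family offer type $\theta\oplus1$, none of them has that type, and no shortening within the family offers type $\theta$.

\begin{lemma}[One free leg]\label{one}
Let $P=[x,B,C]$, with $B,C$ blocked of lengths $b$ and $c\ge2$.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item If $b\le1$ and $x$ is even, then $P$ has type $x-2$.
\item If $b=1$ and $x$ is odd, then $P$ has type $x$, unless $x\ge3$ and $(x-2)\oplus c=x\oplus\rho$.
\item Let $B=0^+$ and let $x$ be odd. Let $L$ be the largest power of $2$ dividing $x-1$, with $L=\infty$ for $x=1$.

If $c<L$, then $P=x+c$, except that $P=x+c-2$ for $C=c^+$ with $c\equiv3$ and for $C=c^-$ with $c\equiv1\pmod4$.

If $c\ge L$, put $\theta=x+1$ when $L=2$ and $\theta=x+L$ otherwise. Then $P$ has type $\theta$, unless $(x-1)\oplus c$ or $(x-3)\oplus c$ equals $\theta\oplus\rho$.
\item Let $b\ge2$. If $x=1$, then $P$ has type $1$. For $x\ge2$ put $\Delta=(b-2)\oplus(c-2)$, $q=2\lfloor x/2\rfloor-2$ and
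\[
K(\Delta)=\bigl\{(x-1-t)\oplus\bigl(2+((t-2)\oplus\Delta)\bigr):2\le t<x\bigr\}.
\]
If $\Delta<q$, then $P=\Delta\oplus1$ when $\Delta\in K(\Delta)$, and $P=\Delta$ otherwise. If $\Delta\ge q$, then $P\ge q$, and $P$ has type $x-2$ unless $(x-2)\oplus\rho\in K(\Delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
A cut to $t\le1$ that lands in case (b) of Lemma~\ref{three} offers type $(x-1-t)\oplus t$. Taking $t=0$, and using \eqref{short} when no such cut exists, we see that the only positions of type $x-1$ are $[x,0^+,0^+]$ with $x$ odd and their reversals. Hence
\begin{equation}\label{star}
\text{no shortening offers type }(x-1)\oplus1,\text{ unless $x$ is odd and $b=0$.}
\end{equation}
This settles (d) for $x=1$.

Let $b\le1$. The cuts with $t\ge2$ offer exactly the levels below that of $x-1$. The cuts with $t\le1$ and the sign of $B$ offer types $x-1$ and $(x-2)\oplus1$. With the opposite sign they offer the values $(x-1)\oplus b\oplus c$ and $(x-2)\oplus1\oplus b\oplus c$. In each pair the second entry is absent if $x=1$ and equals the first if $x$ is even. Since $c\ge2$, the value $(x-1)\oplus b\oplus c$ is not in the level of $x-1$. Now \eqref{star} gives (a) and (b).

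(c) Shortening $C$ to $0^+$ offers type $x$, so every number up to $x$ is offered. Larger options come only from shortening $C$, or are $(x-1)\oplus c$ or $(x-3)\oplus c$. For even $c\le L$ put $v=x+c-1$. We maintain two facts. Among the lengths below $c$, one position $(c-1)^\sigma$ has value $v$ and all others have smaller values. At all lengths from $c$ on, every number below $v$ is offered. For $c=2$ these follow from \eqref{short}, with $\sigma=+$.

Suppose $c<L$. Then $(x-1)\oplus c=v$, so both positions of length $c$ have value $v+1$. At length $c+1$ the largest option is $v+1$, and $v$ is offered only with sign $-\sigma$, by the move to $(c-1)^\sigma$. So $(c+1)^\sigma$ has value $v$ and $(c+1)^{-\sigma}$ has value $v+2$. The two facts now hold for $c+2$, with $\sigma$ reversed.

Suppose $c=L$. Then $(x-1)\oplus c<v$, so $L^\sigma$ has value $v+1$ and $L^{-\sigma}$ has value $v$. Both have the same type as $(L-1)^\sigma$, namely $\theta$. All longer positions offer type $\theta\oplus1$, so shortening never offers type $\theta$. This proves (c).

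(d) The cuts with $t\ge2$ offer $K(\Delta)$. The cuts with $t\le1$, and the moves that create a short leg, offer nothing below $q$ and never offer type $x-2$. The cut with $t=1$ offers type $(x-2)\oplus1$, so no other shortening offers type $x-2$ either. It remains to determine the options below $q$.

Let $\phi(\Delta)$ be $\Delta\oplus1$ if $\Delta\in K(\Delta)$, and $\Delta$ otherwise. The members of $K(\Delta)$ all have one parity, so $\phi(\Delta)\notin K(\Delta)$. Also $\phi(\Delta\oplus1)=\phi(\Delta)\oplus1$. By induction, the numbers below $q$ offered by shortening are the $\phi(\Delta')$, where $\Delta'<q$ is a Nim option of the heaps $b-2,c-2$. For $\Delta\ge q$ these are all the numbers below $q$. For $\Delta<q$ they include all levels below that of $\Delta$, and omit $\phi(\Delta)$. If $\phi(\Delta)$ is odd, then $\phi(\Delta)-1$ is offered, by a cut when $\Delta$ is even and by shortening when $\Delta$ is odd.
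\end{proof}

\begin{corollary}\label{lock}
Let $x\ge2$, let $M\ge2x$ be a power of $2$, and let $B$ have length less than $M$. For $c\ge M+2$, the type of $[x,B,c^\pm]$ is a number $\theta<M$ that depends on neither $c$ nor the sign. The two signs thus give the level of $\theta$.
\end{corollary}

\begin{proof}
We have $\Delta\ge M$ in (d), and all the numbers that could cause an exception are at least $M$.
\end{proof}

\subsection{Two free legs}
By reversal, $h(k)=h_{xy}(k)=[x,y,k^\pm]$ does not depend on the sign. The position offers $h(k-1)$, the levels of $h(0),\dots,h(k-2)$, and the \emph{side options} that come from cutting $x$ or $y$. In particular $h$ is injective. The cuts of the leg $z$ in $S(x,y,z)$ offer
\begin{equation}\label{cut}
(z-1-k)\oplus h_{xy}(k)\qquad(0\le k<z).
\end{equation}
The other first moves will be dismissed by the following \emph{reply rule}. Suppose a move cuts $y$ to $B$ and detaches a heap $d$. Suppose $[x,B,c^\pm]$ both have type $\theta$, where $z-1-c$ is in the level of $d\oplus\theta$. Then the replies that cut $z$ to $c^\pm$ give both $0$ and $1$, so the move offers at least $2$.

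\section{Eventual parity for spiders with two fixed legs}\label{sec:ev}

\begin{theorem}\label{s23}
$\g(S(2,3,z))=\pi(z)$ for $z\ge14$. Since $\m=z+5$, all these spiders violate Conjecture~\ref{pc}.
\end{theorem}

\begin{proof}
Lemma~\ref{one} shows that $[2,B,C]$ has type $0$ whenever $C$ is long. Together with \eqref{short}, it gives the first four rows below. The six bold entries are its only exceptions, and each is one mex of other entries and the cuts listed in its proof.
\[
\begin{array}{c|cccccccc|c}
k&0&1&2&3&4&5&6&7&k\ge8\\\hline
{}[3,0^+,k^+]&3&4&5&4&5&4&5&4&\text{type }4\\
{}[3,0^+,k^-]&1&0&4&5&\mathbf7&\mathbf6&\mathbf7&\mathbf6&\text{type }4\\
{}[3,1^+,k^+]&4&5&\mathbf4&\mathbf5&3&2&3&2&\text{type }3\\
{}[3,1^+,k^-]&0&1&2&3&2&3&2&3&\text{type }3\\\hline
h_{23}(k)&3&2&6&7&5&4&8&9&k+2
\end{array}
\]
For $k\le1$, the cuts with $t=2$ offer $0$ and $1$. By \eqref{short}, the remaining options are even and include $2$ if $k=0$, and are odd if $k=1$. For $k\ge2$ the side options are $0,1,2,3$, the values $[3,1^+,k^\pm]$, and $1\oplus[3,0^+,k^\pm]$. This gives the last row.

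The reply rule applies to every cut of the legs $2$ and $3$, with $c\ge z-6\ge8$. In \eqref{cut}, the options with $k\le5$ are at least $8$. Those with $k\ge6$ have the parity of $z+1$, and for odd $z$ the choice $k=(z-3)/2$ gives $0$.
\end{proof}

\begin{theorem}\label{ev}
Let $2\le x\le y$, and let $M\ge2y$ be a power of $2$. There is a constant $e$ such that $\g(S(x,y,z))=\pi(z+e)$ for all $z\ge4M+5$. If $x$ and $y$ are even, then $e$ is even.
\end{theorem}

\begin{proof}
Let $k_1$ be least with $h(k_1)\ge2M+2$. Since $h$ is injective and $h(k)\le M+k$, we have $M+2\le k_1\le2M+2$. By Corollary~\ref{lock}, the side options for $k\ge k_1$ form a fixed subset of $[0,M)$. Hence $h(k)=k+e$ for $k\ge k_1$, where $e=2M+2-k_1$.

The reply rule dismisses the cuts of $x$ and $y$. In \eqref{cut}, the options with $k<k_1$ are at least $2$, because $z-1-k\ge2M+2>h(k)$. The others have the parity of $z-1+e$. When this is even, $k=(z-1-e)/2\ge k_1$ gives $0$. This proves the first claim.

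For the second claim, let each of $A,B$ be blocked or free of even length, and let $k$ be even. We show that
\[
[A,B,(k+1)^\gamma]=[A,B,k^\gamma]\oplus1
\]
whenever the right-hand position is legal. If two of its legs have length $0$, this follows from Lemma~\ref{three}, \eqref{short} and Theorem~\ref{runs}. Otherwise, by induction, each move on the right matches a move on the left, with the value nim-added to $1$. The left side has two more moves, to $k^\gamma$ and, if $k\ge2$, to $(k-1)^{-\gamma}$. By induction the latter offers the same value as the move to $(k-2)^{-\gamma}$. So the left side has the same options as the right side plus a heap $1$.

Thus $h(k+1)=h(k)\oplus1$ for even $k$. Since $h(k+1)=h(k)+1$ for large $k$, the number $e$ is even.
\end{proof}

\section{The family $S(1,2j,z)$}\label{sec:12j}

Let $\chi(n)=1$ if the binary addition of $n$ and $j-1$ has no carry, and $\chi(n)=0$ otherwise.

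\begin{theorem}\label{12j}
$\g(S(1,2,z))=\pi(z+1)$ for all $z$. Let $j\ge2$ and $z\ge2j+1$, and write $z-2j+2=4n+r$ with $0\le r\le3$. Then $\g(S(1,2j,z))$ is $0$ if $r=0$, and $\pi(r+\chi(n))$ otherwise.
\end{theorem}

\begin{proof}
By Lemma~\ref{one}(c) and \eqref{short}, $[1,0^+,t^\pm]\equiv t+1\pmod 2$. So, for any $w$, all options of $h_{1w}(0)$ have the parity of $w$, and one of them is $\pi(w)$. Hence $h_{1w}(0)=\pi(w+1)$.

Now let $j\ge1$, $y=2j$ and $h=h_{1y}$. We claim that
\begin{equation}\label{h1}
h(2i+e)=2(j-1+i)+(e\oplus\chi(i))\qquad(e\in\{0,1\},\ 2i+e\ge1).
\end{equation}
For $h(1)$, the cuts with $t\ge2$ offer $[0,y-2)$, and all other options are odd. So $h(1)=y-2$.

For $k\ge2$, the cuts of $y$ with $t\ge1$ offer $[0,y)$, and the cuts of the leg $1$ add nothing. The remaining side options are $(y-1)\oplus[1,0^+,k^\pm]$. For $k=2i$ both equal $2((j-1)\oplus i)$. For $k=2i+1$ they are $2((j-1)\oplus i)+1$ and $2((j-1)\oplus(i+1))+1$. By induction, all numbers below $2(j-1+i)$ are offered. Now $(j-1)\oplus i=j-1+i$ exactly when $\chi(i)=1$, while $(j-1)\oplus(i+1)\ne j-1+i$ by parity. This gives \eqref{h1}.

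Let $z\ge y+1$. The option \eqref{cut} with $k=0$ is at least $2$. The option with $k=2i+e\ge1$ is below $2$ exactly when $z-1-k=2(j-1+i)+e'$ for some $e'\in\{0,1\}$. This means that $i=n$ and $r=e+e'+1$, and the option is then $\pi(r-1+\chi(n))$. Such a cut exists exactly when $r\ne0$.

The reply rule, with $c\ge z-y+1\ge2$, dismisses the cuts of the leg $1$ and the cuts of $y$ with $t\ge1$. The last option is $(y-1)\oplus\pi(z+1)$. For $j\ge2$ it is at least $2$, and the formula follows. For $j=1$ it is $\pi(z)$, as is every other option below $2$. Finally, $S(1,2,1)$ and $S(1,2,2)$ have twins.
\end{proof}

Let $j\ge2$ and $N=2^{\lceil\log_2j\rceil}$. Then $\chi$ has period $N$, while $\chi(N)=1$ and $\chi(3N/2)=0$. So $4N$ is a period of the values and $2N$ is not, which makes $4N$ the least period. Every $z$ with $r=0$ violates Conjecture~\ref{pc}. This completes (G).

For (F), cut the leg $3$ of the $12$-vertex spider $S(1,3,4)$ to $2^\pm$. Seven markable edges remain, but the value is $h_{14}(2)=4$.

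\section{Short threads}\label{sec:thr}

Suppose that all threads of $T$ have at most two edges. Then no two non-special vertices of degree $2$ are adjacent. Call a non-free vertex \emph{touched} if it has a marked edge. A position is \emph{good} if each component has at most one touched vertex, and each touched vertex of degree at least $3$ in $T$ has at least two unmarked edges.

\begin{theorem}\label{thr}
A good position with $e$ markable edges left has value $\pi(e)$. This applies to the empty board and to every position after one move.
\end{theorem}

\begin{proof}
We show that if $e>0$ then some move leads to a good position, and that every move leads to a position which is good or can be made good by one reply. By induction, $\pi(e-1)$ is then offered and $\pi(e)$ is not.

In a component without touched vertices, every move is legal and leaves a good position. Otherwise root the component at its touched vertex $w$. Marking an edge is always legal at its lower end, and the part below is then good. So only the upper end needs attention. In particular, we can move to a good position by marking an edge at $w$ so as to free $w$.

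Now let any edge be marked, with upper end $a$. If this frees $a$, the position is good. If not, and $a$ has another unmarked edge leading down, mark that edge so as to free $a$. This covers the case $a=w$, because the move was legal.

In the remaining case $a\ne w$ has degree $2$, and $a$ now forces the edge to its parent $p$. The vertex $p$ has degree at least $3$ in $T$, so it has a second unmarked edge leading down; for $p=w$ this is the second condition of goodness. Mark that edge in the direction opposite, at $p$, to the forced one. By Lemma~\ref{split} we may free $p$. Then $pa$ is a component by itself, and the position is good.
\end{proof}

\section{Computations}\label{sec:comp}

\subsection{Small spiders}
The following lists give $h(0),h(1),\dots$. Each entry comes from Section~\ref{sec:ev} or~\ref{sec:12j}, or is one mex of values already known.
\[
\begin{array}{llll}
h_{12}:1,0,3,2,5&h_{13}:0,3,2,7,4,5,8&h_{14}:1,2,4,5,7&h_{15}:0,5,4\\
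h_{16}:1,4,7&h_{17}:0,7,6&h_{23}:3,2,6,7,5,4&h_{24}:2,3,4\\
h_{25}:5,4,7&h_{34}:1,0&h_{35}:0,1&h_{36}:1;\ \ h_{37}:2
\end{array}
\]
Applying \eqref{cut} to each leg gives all first moves of the spiders below.
\begin{equation}\label{small}
\begin{array}{c|c|c|c|c}
\text{spider}&\text{first leg}&\text{second leg}&\text{third leg}&\g\\\hline
S(1,3,4)&1&3,3,4&3,1,3,7&0\\
S(1,3,5)&0&2,4,4&4,0,0,6,4&1\\
S(1,3,6)&1&3,5,7&5,7,1,5,5,5&0\\
S(1,3,7)&2&2,6,6&6,6,6,4,6,4,8&0\\
S(2,3,4)&0,0&0,2,4&0,0,7,7&1\\
S(2,3,5)&1,1&7,5,7&7,1,4,6,5&0
\end{array}
\end{equation}
Also $S(2,3,6)$ offers $1\oplus h_{36}(0)=0$, and $S(2,4,5)$ offers $3\oplus h_{24}(1)=0$.

\subsection{Two branch vertices}
Let $\hh{A,B}{\ell}{C,D}$ have legs $A,B$ at one vertex and legs $C,D$ at another, the two vertices being joined by a path of $\ell$ edges. We again use the symbol for the value as well. Besides the moves on the legs, the position offers
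\[
[A,B,k^\pm]\oplus[C,D,(\ell-1-k)^\mp]\qquad(0\le k<\ell).
\]
If $(A,B)=(0^\sigma,b^\sigma)$ with $b\le1$, the position is $[(\ell+b)^\sigma,C,D]$. If $A,B$ are short with opposite signs and lengths $a,b$, its value is $a\oplus b\oplus[\ell,C,D]$. The same holds with the two ends exchanged.

Table~\ref{tab} carries out this recursion. Its thirteen digits per row correspond to $(C,D)=$
\begin{gather*}
(0^+,2^+)\,(0^+,2^-)\,(0^+,3)\qquad(0^-,2^-)\,(0^-,2^+)\,(0^-,3)\\
(1,0^+)\,(1,0^-)\qquad(1,1^+)\,(1,1^-)\qquad(1,2^+)\,(1,2^-)\qquad(1,3).
\end{gather*}
Reversing the arrows of a row exchanges its first two groups of digits and swaps the digits within each of the next three groups. Every entry is one mex of earlier entries, their reversals, and spider values found above.

\begin{table}[ht]
\centering\small
\begin{tabular}{ll@{\qquad}ll@{\qquad}ll}
\toprule
\multicolumn{2}{l}{$[X,C,D]$, by $X$}&\multicolumn{2}{l}{$\ell=1$, continued}&\multicolumn{2}{l}{$\ell=1$, continued}\\
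$0^+$&103 221 11 20 33 0&$1^-,2^+$&203 421 11 20 33 0&$1,0^+$&103 221 11 00 33 0\\
$1^+$&014 330 20 31 10 3&$2,2^+$&014 105 22 01 10 \textbf2&$1,1^+$&312 430 00 31 22 1\\
$2^+$&105 014 33 10 01 2&$0^+,3^+$&105 054 03 25 41 7&$1,2^+$&506 021 33 22 11 2\\
$3^+$&014 105 24 01 10 7&$0^-,3^+$&503 013 51 20 31 0&\multicolumn{2}{l}{$\ell=3$, by $A,B$}\\
$4^+$&105 017 55 10 01 4&$1^+,3^+$&253 125 11 34 53 0&$0^+,2^+$&014 158 44 51 10 2\\
$1$&330 330 00 11 22 1&$1^-,3^+$&312 530 00 31 22 1&$0^-,2^+$&517 105 25 01 10 3\\
$3$&540 540 00 33 22 1&$2,3^+$&105 014 33 10 01 3&$0^+,3^+$&105 049 55 40 01 3\\
\multicolumn{2}{l}{$\ell=1$, by $A,B$}&$0^+,4^+$&013 103 14 02 10 5&$0^-,3^+$&406 014 34 10 01 2\\
$1^+,1^+$&014 105 22 01 10 3&$0^-,4^+$&012 102 40 31 10 5&$0^+,4$&236 352 00 53 32 0\\
$2,0^+$&312 430 00 31 22 1&$1^+,4^+$&330 012 00 13 22 1&$1,0^+$&451 421 11 22 36 0\\
$2,1^+$&203 521 11 20 33 0&$1^-,4^+$&103 221 11 20 33 0&$1,1^+$&514 105 22 01 10 3\\
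$0^+,2^+$&014 145 12 34 50 6&$2,4^+$&014 106 44 01 10 5&$1,2^+$&105 014 36 10 01 6\\
$0^-,2^+$&412 102 20 31 20 1&$0^+,5$&541 281 51 40 93 0&$1,3^+$&014 106 48 01 10 5\\
$1^+,2^+$&342 034 00 25 42 1&$1^+,5$&716 378 44 71 06 5&$1,4$&871 871 11 88 44 \textbf2\\
&&$2,5$&861 861 11 44 55 \textbf4&&\\
\bottomrule
\end{tabular}
\medskip
\caption{Values of $\hh{A,B}{\ell}{C,D}$, preceded by seven rows of spider values for reference.}\label{tab}
\end{table}

The trees $\hh{1,4}{3}{1,3}$ and $\hh{2,5}{1}{1,3}$ have $17$ vertices and $\m=12$. Their values are $2$ and $4$, as (D) requires.

For the last claim of (H), take vertices $u,v$ joined by a path of three edges, and a further neighbour $w$ of $v$. Put legs $2,3$ at $u$, a leg $2$ at $v$, and legs $1,3$ at $w$. This tree has $21$ vertices and $\m=15$. Marking the first edge from $u$ towards $v$ offers
\[
h_{23}(0)\oplus\hh{2,2^+}{1}{1,3}=3\oplus2=1,
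\]
so its value is not $1$. Attaching a path of two edges at a special vertex gives a counterexample on $23$ vertices whose threads have at most three edges.

\subsection{Census of small trees}

\begin{theorem}
Trees with at most $13$ vertices satisfy $\g=\pi(\m)$. Those with $14$ or $15$ vertices satisfy Conjecture~\ref{pc}, except for $S(1,3,7)$ and $S(1,4,6)$, which have value $0$.
\end{theorem}

\begin{proof}
Use induction on the number of vertices. If $T$ has several pieces, each is the only piece of a tree with at most $13$ vertices, and (B) applies. If $T$ has twins, (C) applies. So assume that $T$ has no twins and has one piece, with $\m$ edges and $\lambda$ leaves. Then $T$ has $\m+\lambda+1$ vertices. By Theorems~\ref{runs} and~\ref{thr}, we may assume that $\lambda\ge3$ and that some thread has at least three edges.

Suppose $\lambda\ge5$, so $\m\le9$. The legs at a vertex have distinct lengths, so the piece is not a spider. It therefore has two branch vertices at which all threads but one are legs. Each carries at least three edges in legs, and at least six if it has three legs. So each has two legs, and a fifth leaf costs at least three more edges. Equality must hold throughout, and then no thread has three edges.

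Suppose $\lambda=3$, so $\m\le11$. Theorem~\ref{12j} covers $S(1,2,z)$, $S(1,4,5)$ and $S(1,4,6)$. The other eight spiders with distinct legs are treated in and just after \eqref{small}.

Suppose $\lambda=4$, so $\m\le10$. The tree is the four-legged spider $S(1,2,3,4)$ or has the form $\hh{A,B}{\ell}{C,D}$. Let $X_i$ be the $i$th edge of the leg $X$, counted from its branch vertex. Let $E$ be the middle path, numbered from the end with $A,B$.

Five trees have odd $\m$. All have $14$ vertices, so a move to $0$ suffices. The move $E_2$ works in $\hh{1,2}{3}{1,2}$ and $\hh{1,2}{2}{1,3}$. The move $E_1$ works in $\hh{1,3}{1}{1,3}$ and $\hh{1,2}{1}{1,4}$. In $\hh{1,2}{1}{2,3}$, the move $D_2$ leaves a heap $1$ and a good position with seven edges.

For even $\m$ we must show that no first move offers $0$. Call two edges a \emph{pair} if some orientation of both leaves value $0$. By reversal, each then answers either orientation of the other. In the eight trees below, three remarks dispose of most moves.
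\begin{enumerate}[label=(\roman*),leftmargin=*]
\item The moves on $E$ are non-zero, by the lists of $h$.
\item If $(A,B)=(1,2)$, then $A_1B_1$ and $A_1B_2$ are pairs. They free their vertex, leaving $1\oplus\g(S(\ell,C,D))$, and this spider has value $1$ by Lemma~\ref{twin} or Theorem~\ref{12j}.
\item Let $D$ be the only thread with more than two edges. Cutting it to $t\le1$ leaves a heap and a good position, of odd total value. A cut to $t\ge2$ that detaches a heap at most $1$ is answered at $D_1$, where the two directions give both $0$ and $1$.
\end{enumerate}
The remaining edges lie in the following pairs. Each is shown with the value it leaves.
\[
\begin{array}{l|l}
\hh{1,2}{1}{1,3}&C_1D_2:\g S(1,1,2)\\
\hh{1,2}{2}{1,4}&C_1D_1:3\oplus h_{12}(2)\\
\hh{1,2}{2}{2,3}&C_1D_2,\,C_2D_2:1\oplus\g S(1,2,2)\\
\hh{1,2}{1}{2,4}&C_1E_1,\,C_2E_1:1\oplus h_{12}(0)\\
\hh{1,2}{1}{1,5}&C_1D_2:3\oplus h_{12}(2);\quad D_3E_1:2\oplus h_{12}(0)\oplus[1,0^+,2^+]\\\hline
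\hh{1,2}{3}{1,3}&C_1D_2:\g S(1,2,3);\quad D_1E_1:2\oplus h_{12}(0)\oplus[1,0^+,2^+];\\
&D_3E_1:h_{12}(0)\oplus[1,2^+,2^-]\\\hline
\hh{1,3}{1}{2,3}&A_1B_1:2\oplus h_{23}(1);\quad A_1B_2:\g S(1,2,3);\\
&B_3E_1:[1,0^+,2^+]\oplus h_{23}(0);\quad C_1D_1:3\oplus h_{13}(1);\\
&C_2D_2:1\oplus\g S(1,1,3);\quad D_3E_1:h_{13}(0)\oplus[2,0^+,2^-]\\\hline
\hh{1,3}{1}{1,4}&A_1B_1:2\oplus h_{14}(1);\quad A_1B_2:\g S(1,1,4);\\
&C_1D_1:3\oplus h_{13}(1);\quad C_1D_2:2\oplus h_{13}(2);\\
&B_3D_3:1\oplus\hh{1,2^+}{1}{1,2^+};\quad D_1D_4:\hh{1,0^+}{1}{1,3}
\end{array}
\]

Finally, call the legs of $S(1,2,3,4)$ $A,B,C,D$ in order. The pairs $A_1B_1$, $A_1B_2$, $A_1C_2$, $C_1D_1$ and $C_1D_2$ free the centre, and the pair $C_3D_3$ creates twins. Answer $D_4$ by $D_1$ in the same direction. This leaves a rod of value $0$ and the legs $A,B,C$ at a touched centre. That position has value $0$ too: the first three pairs still work, $C_1$ offers $3$, and $C_3$ is answered by $C_1$ as in (iii).
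\end{proof}

This completes (D) and (H).

\section{Large Grundy values}\label{sec:large}

Gluing trees of values $1$, $2$ and $4$ gives all values up to $7$. This answers the question of Fokkink and Zandee~\cite{FZ}, whether a value of at least $4$ occurs. It is all that we prove of (E). The following result is new.

\begin{theorem}\label{unb}
For every sufficiently large power of two $Q$ there is an $\ell$ such that the tree $\hh{Q+1,\,13Q+2}{\ell}{5,\,25Q/4+3}$ has value at least $Q$.
\end{theorem}

The function $h$ of the first pair of legs will have slope $1$, and that of the second will have slope $1/2$. Their nim-sum then runs through a Gray code.

\begin{lemma}\label{fast}
Let $x=Q+1$ and $y=13Q+2$. For $0\le i<Q$,
\[
h_{xy}(5Q+i+2)=7Q+i,\qquad h_{xy}(6Q+i+2)=6Q+(i\oplus1).
\]
\end{lemma}

\begin{proof}
Call $[jQ,(j+1)Q)$ \emph{block $j$}, and let $k-2=jQ+i$ with $j\le6$. Cut $y$ to $t\ge2$, with $t-2$ outside block $j$. Then $\Delta\ge Q$, so the type in Lemma~\ref{one}(d) is $Q-1$. These cuts offer exactly the blocks $0,\dots,12$ other than block $12-j$. For $k\le1$, Corollary~\ref{lock} with $M=4Q$ shows that all of $[0,8Q)$ is offered. So for $j\in\{5,6\}$, the function $h$ does not enter block $12-j$ before $k-2$ enters block $j$.

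For these $j$, consider the other side options. If $y$ is cut with $t-2$ in block $j$, then $[x,t^\pm,k^+]$ is in the level of $\Delta$ or is at least $Q$. The option is therefore in the level of $(12-j)Q+(Q-1-i)$ or outside block $12-j$. Cuts of either leg to $t\le1$ offer at least $12Q$. Cuts of $x$ to $t\ge2$ offer $(Q-t)\oplus(t-2)\oplus(k-2)$. These numbers lie in block $j$, have the parity of $k$, and include $k-2$.

So in the level of $(12-j)Q+i$, the side options offer nothing if $j=5$, and only $6Q+i$ if $j=6$. Induction on $i$ finishes the proof.
\end{proof}

\begin{lemma}\label{slow}
Let $y=25Q/4+3$, with $Q$ large. There is a $k_0$ such that $h_{5y}(k_0+4n+e)=13Q/2+2n+e$ for $0\le n<Q/2$ and $e\in\{0,1\}$.
\end{lemma}

\begin{proof}
Let $B,C$ be long. By Lemma~\ref{one}(d), $[5,B,C]=\Delta\oplus1$ for $\Delta\le1$. For $\Delta\ge2$ the type is $3$, unless $\Delta\in\{2,3\}$ and the signs are equal. In that case types $0,\dots,5$ and $7$ are offered. So no position with long legs has type $7$, and the exceptional type is $6$ once both lengths are at least $18$.

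Note that $y\equiv3\pmod{16}$. Let $18\le k\le3Q$, $n=\lfloor(k-2)/4\rfloor$ and $s=y-3-4n$. A cut of $y$ with $t\ge2$ and $\Delta\ge4$ offers the level of $(y-1-t)\oplus2$. Only the heaps $s-3,\dots,s$ are excluded, so these cuts offer every number below $y-3$ except $s-4$ and $s-3$. By the first paragraph, the four excluded lengths offer at most one of these two numbers, the one congruent to $k+1$ modulo $2$. Cuts of the leg $5$ to $t\ge2$ offer numbers below $k+4<s-4$. Cuts of either leg to $t\le1$ offer a subset of $[y-3,y+13)$ that does not depend on $k$.

The numbers $s-4,s-3$ are offered at all lengths from $2$ to $4n+1$. Corollary~\ref{lock} with $M=16$ gives $h(0),h(1)\ge y-19$. Hence $h(4n+2)=s-4$ and $h(4n+3)=s-3$.

At $k=4n+4$ and $4n+5$, therefore, every number below $y-3$ is offered, and the remaining side options form a fixed subset of $[y-3,y+13)$. Also $h(k)\le y+22$ for $k<18$. Being injective, $h$ exceeds $y+22$ after a bounded number of these steps. From then on, each such pair of steps fills the next level. So $h(4n+4+e)=2(n+a)+e$ for $n$ above an absolute constant, where $2a=y+O(1)$. The values from $13Q/2$ to $15Q/2$ are thus taken between $k=Q/2+O(1)$ and $k=5Q/2+O(1)$, within our range.
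\end{proof}

\begin{proof}[Proof of Theorem~\ref{unb}]
Take $\ell=7Q+k_0+1$. For $0\le m<Q/2$, put $i=2m+1$ if $m$ is even and $i=2m$ if $m$ is odd. Cut the middle path so that $5Q+i+2$, or $6Q+i+2$, of its edges stay with the first pair of legs. By Lemmas~\ref{fast} and~\ref{slow}, these two cuts offer
\[
2\bigl(m\oplus\lfloor m/2\rfloor\oplus(Q/4-1)\bigr)\quad\text{and}\quad2\bigl(m\oplus\lfloor m/2\rfloor\oplus(Q/2-1)\bigr)+1.
\]
The map $m\mapsto m\oplus\lfloor m/2\rfloor$ permutes $[0,Q/2)$, so every number below $Q$ is offered.
\end{proof}

\section{Open problems}

\begin{question}
Is there a construction like that of Theorem~\ref{unb} with value in $[Q,2Q)$ for every power of two $Q\ge8$? By gluing, this would give (E) without a computer, and would show that every non-negative integer occurs, as Xu conjectures.
\end{question}

\begin{question}
Is the constant $e$ in Theorem~\ref{ev} always even? For $x\ge2$, this is what remains of Xu's conjecture on eventual parity.
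\end{question}

\end{document}
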